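\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\mo}{\triangleleft}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\po}{\mathcal{P}}
\newcommand{\qo}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dec}{dec}

\title{The possible Mitchell orders when $2^\kappa=\kappa^+$}
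\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which partial orders can be forced to be the Mitchell order on a measurable cardinal $\kappa$ with $2^\kappa=\kappa^+$. Over a Mitchell model with $o(\kappa)=\kappa^{++}$, and preserving cofinalities, they are exactly the well-founded orders in which every element has at most $\kappa^+$ predecessors. No smaller value of $o(\kappa)$ suffices. If every element has at most $\kappa$ predecessors, the necessary and sufficient assumption is that $o(\kappa)$ be at least the rank of the order.
\end{abstract}

\section{Introduction}

For normal measures $U,W$ on $\kappa$, Mitchell \cite{Mit74} defined $U\mo W$ to mean that $U\in M_W\cong\Ult(V,W)$. We write $\mo(\kappa)$ for the resulting order and $o(\kappa)$ for its rank. An order is \emph{realized} in a model if it is isomorphic to $\mo(\kappa)$ there. There are two evident restrictions on such an order. It is well-founded, and each element has at most $2^\kappa$ predecessors, since these are represented by functions from $\kappa$ to $V_\kappa$. We show that when $2^\kappa=\kappa^+$ there are no other restrictions, and we find the large cardinal assumption that this requires.

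The possible size of $\mo(\kappa)$ was studied by Kunen \cite{Kunen} and by Kunen and Paris \cite{KP}. Friedman and Magidor \cite{FM} obtained every value up to $\kappa^{++}$ from one measurable cardinal, and Kaplan \cite{Kap} gave a proof that avoids inner model theory. As for the structure, Mitchell \cite{Mit74} realized well-orders and Baldwin \cite{Bal} realized pre-well-orders. Cummings \cite{Cum} and Witzany \cite{Wit} embedded large classes of orders into $\mo(\kappa)$. Witzany's embeddings cover all well-founded orders of size $\kappa^+$, but are not onto.

The strongest earlier realization theorems are due to Ben-Neria, and both concern well-founded orders $S$ with $|S|\le\kappa$. In \cite{BN1}, $S$ is realized over a Mitchell model provided that $S$ is \emph{tame} and its tame rank, which is at least $\rank(S)$, is at most $o(\kappa)$. Tameness means that $S$ omits two particular orders of rank $2$, called $R_{2,2}$ and $S_{\omega,2}$. The first of them consists of two unrelated chains of length two. In \cite{BN2} tameness is removed at the price of a much stronger assumption, a $\mo$-increasing sequence of $\rank(S)$ extenders on $\kappa$ which overlap $|S|$ measurable cardinals. Our main result needs neither tameness nor extenders, and puts no bound on $|S|$.

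\begin{theorem}\label{main}
Assume GCH, and let $\kappa$ be a measurable cardinal such that $\mo(\kappa)$ is linear. Let $S$ be a well-founded order satisfying one of the following.
\begin{enumerate}
\item[(a)] Every element has at most $\kappa$ predecessors, and $\rank(S)\le o(\kappa)$.
\item[(b)] Every element has at most $\kappa^+$ predecessors, and every subset of $\kappa^+$ belongs to $M_U$ for some normal measure $U$ on $\kappa$.
\item[(c)] Every element has at most $\kappa^+$ predecessors, and $\rank(S)\le\min(2,o(\kappa))$.
\end{enumerate}
Then there is a cofinality preserving generic extension in which $2^\kappa=\kappa^+$ and $\mo(\kappa)\cong S$. If $|S|\le\kappa^{++}$, the extension satisfies GCH.
\end{theorem}

Case (a) contains the main theorem of \cite{BN1}, and realizes all the orders treated in \cite{BN2} from $o(\kappa)=\rank(S)$. For instance, $R_{2,2}$ and $S_{\omega,2}$ need only $o(\kappa)=2$. No fine structure is used, so the theorem applies to any model of GCH and the Ultrapower Axiom, which implies linearity \cite{Gol}.

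One might expect $\rank(S)\le o(\kappa)$ to suffice also when elements have $\kappa^+$ predecessors. This is false from rank $3$ on. The next theorem gives the sharp statements. As in \cite{BN1}, a \emph{Mitchell model} is a model $V=L[\U]$ which is its own core model, where $\U$ is a coherent sequence of normal measures on cardinals $\le\kappa$ and $\kappa$ is measurable.

\begin{theorem}\label{sharp}
Let $V$ be a Mitchell model and let $S\in V$ be an order.
\begin{enumerate}
\item Suppose that every element of $S$ has at most $\kappa$ predecessors. Then $S$ is realized in some generic extension if and only if $S$ is well-founded and $\rank(S)\le o(\kappa)$.
\item Suppose that $o(\kappa)=\kappa^{++}$. Then $S$ is realized in a cofinality preserving extension with $2^\kappa=\kappa^+$ if and only if $S$ is well-founded and every element has at most $\kappa^+$ predecessors. One can have GCH as well if and only if, in addition, $|S|\le\kappa^{++}$.
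\item If $o(\kappa)<\kappa^{++}$, there is a tame order of size $\kappa^+$ and rank $3$ which is realized in no generic extension.
\end{enumerate}
\end{theorem}

\noindent The construction has three ingredients.

\medskip
\noindent\textbf{1.} We add a tree of height $\kappa^+$ with one branch $b_s$ for each $s\in S$, and no other branches. The branch $b_s$ computes $b_t$ exactly when $t\le_S s$. The forcing is a variant of the usual forcing for a Kurepa tree (see \cite{Jech}), and the tree codes itself by destroying stationary sets, as in \cite{FM}. The idea of steering $\mo$ by generic objects at $\kappa^+$, which some ultrapowers contain and others miss, goes back to \cite{Cum} and \cite{Wit}.

\medskip
\noindent\textbf{2.} Before that, we force with an iteration below $\kappa$, using the nonstationary support of \cite{FM}. A lift of an ultrapower embedding $j$ is then determined by a generic for stage $\kappa$ of the image of the iteration. The available generics turn out to correspond exactly to the branches $b_s$. Following \cite{Kap}, we restrict measures to $V$ by Hamkins' gap forcing theorem.

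\medskip
\noindent\textbf{3.} The coding needs $\kappa^+$ disjoint stationary subsets of $\kappa^+$ which are shared by all the ultrapowers. In \cite{FM} these come from fine structure. Here the iteration itself adds them. The argument is inspired by the theorem of Carlson and Laver \cite{CL} that under CH a Sacks real adds $\Diamond$.

\medskip
Section \ref{sec:sys} translates orders into structures that the forcing can handle, and Section \ref{sec:posets} introduces the posets. Sections \ref{sec:meas} to \ref{sec:all} construct the normal measures of the extension, compute their order, and show that there are no others. Both theorems are proved in Section \ref{sec:final}.

We keep the conventions of \cite{BN1}. In particular $q\ge p$ means that $q$ is the stronger condition. A poset is \emph{$\nu$-closed} if increasing sequences of length $<\nu$ have upper bounds. Generic extensions are set generic.

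\section{Systems and Presentations}\label{sec:sys}

Until Section \ref{sec:final} we assume that $V$ satisfies GCH and that $\la U_\alpha\mid\alpha<o(\kappa)\ra$ is a $\mo$-increasing list of all the normal measures on $\kappa$. Let $j_\alpha:V\to M_\alpha$ be the ultrapower by $U_\alpha$. We use the following standard facts.
\begin{itemize}
\item $M_\alpha$ is closed under $\kappa$-sequences, and its normal measures on $\kappa$ are the $U_\beta$ with $\beta<\alpha$. So $o^{M_\alpha}(\kappa)=\alpha$.
\item If $\beta<\alpha$, then $j_\beta\uhr M_\alpha$ is the ultrapower embedding by $U_\beta$ as computed in $M_\alpha$. Hence $j_\beta(V_\kappa)\in M_\alpha$, and every subset of $\kappa^+$ in $M_\beta$ is in $M_\alpha$.
\end{itemize}
A set $A\subseteq\nu^+$ \emph{codes} the ordinal $\theta$ if, under G\"odel pairing, $A$ is a reflexive well-ordering of its field of type $\theta$. The set $\nu^+$ itself codes no ordinal.

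\begin{definition}
A \emph{$\nu$-system} is a set $X$ together with a \emph{label} $A_x\subseteq\nu^+$ and a function $e_x:\nu^+\to X$ for every $x\in X$.
\begin{enumerate}
\item A set $Y\subseteq X$ is a \emph{subsystem} if $\rng(e_y)\subseteq Y$ for all $y\in Y$.
\item An \emph{isomorphism} of systems is a bijection $\pi$ with $A_{\pi(x)}=A_x$ and $e_{\pi(x)}=\pi\circ e_x$ for all $x$.
\item $X$ is \emph{rooted} if $0\in X\subseteq\nu^+$, $\rng(e_0)=X$, and $x=\min e_0^{-1}(\{x\})$ for all $x\in X$.
\end{enumerate}
\end{definition}

A rooted system can be viewed as a single subset of $\nu^+$. For an order $S$ and $s\in S$, let $S_s=\{t\in S\mid t\le_S s\}$.

\begin{definition}
A \emph{presentation} of $S$ is a $\kappa$-system with underlying set $S$ such that for every $s\in S$,
\begin{enumerate}
\item $e_s(0)=s$ and $\rng(e_s)=S_s$;
\item $A_s$ codes an ordinal $\rho(s)<o(\kappa)$, and $\rho(t)<\rho(s)$ for all $t<_S s$.
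\end{enumerate}
\end{definition}

In a presentation each $S_s$ is a subsystem. There is exactly one pair $(X_s,\pi_s)$ where $X_s$ is rooted and $\pi_s:X_s\to S_s$ is an isomorphism with $\pi_s(0)=s$. Indeed, the equation $e_s=\pi_s\circ e_0$ dictates that
\[X_s=\{\min e_s^{-1}(\{t\})\mid t\in S_s\},\qquad \pi_s=e_s\uhr X_s.\]
If $t=\pi_s(x)$, then $X_t$ is definable from $X_s$ and $x$, and so is the map $\pi_s^{-1}\circ\pi_t=e_x\uhr X_t$.

\begin{definition}
The presentation is \emph{captured} if $X_s\in M_{\rho(s)}$ for every $s\in S$.
\end{definition}

\begin{proposition}\label{pres}
In each of the cases (a), (b), (c) of Theorem \ref{main}, $S$ has a captured presentation.
\end{proposition}

\begin{proof}
(a) Let $\rho(s)$ be the rank of $s$ in $S$. Then $\rho(s)<\kappa^+$, so we can take $A_s\subseteq\kappa$. Choose $e_s$ with $e_s[\kappa]=S_s$ and $e_s(\xi)=s$ for $\xi=0$ and for $\xi\ge\kappa$. Then $X_s$ is definable from $\kappa^+$ and an element of $H(\kappa^+)$, so it belongs to every $M_\alpha$.

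(b) Each $M_\alpha$ contains only $\kappa^+$ subsets of $\kappa^+$. Hence $o(\kappa)=\kappa^{++}$, and each subset of $\kappa^+$ is in $M_\alpha$ for all large $\alpha<\kappa^{++}$. Choose the functions $e_s$ arbitrarily, subject to clause 1. We define the labels by recursion on $<_S$. Given $A_t$ for all $t<_Ss$, the system $X_s$ is determined except for the label of $0$. Pick a successor ordinal $\alpha<\kappa^{++}$, above all $\rho(t)$ with $t<_Ss$, such that this partial system is in $M_\alpha$. In $M_\alpha$ we have $\alpha=o(\kappa)\le\kappa^{++}$, and the inequality is strict because $\alpha$ is a successor. So $\alpha$ has a code in $M_\alpha$, which we take as $A_s$.

(c) Let $A_s$ be a fixed finite code for the rank of $s$. If $s$ has $\lambda$ predecessors, let $\la e_s(1+\xi)\mid\xi<\lambda\ra$ list them without repetition, and let all other values of $e_s$ be $s$. The predecessors are minimal in $S$, so $X_s$ is definable from $\lambda$ and $\kappa^+$.
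\end{proof}

\section{The Posets $\qo(X)$ and $\po$}\label{sec:posets}

\subsection{The Poset $\qo(X)$}

This subsection will be applied inside generic extensions, so we call its universe $V'$. Suppose that $\nu$ is inaccessible, $2^\nu=\nu^+$, $X$ is a $\nu$-system, and $F:\nu^+\to H(\nu^+)$. For $z\in H(\nu^+)$ let
\[E_z=\{\delta<\nu^+\mid \cf(\delta)=\nu\text{ and }F(\delta)=z\}.\]
We call $F$ \emph{rich} if every $E_z$ is stationary.

\begin{definition}\label{trunk}
A \emph{trunk} is a pair $(c,T)$ with the following properties.
\begin{enumerate}
\item $c$ is a closed bounded subset of $\nu^+$ containing $0$. We call $\max(c)$ the \emph{height}.
\item $T$ is a nonempty set of at most $\nu$ partial functions from $\max(c)$ to $H(\nu^+)$, and $u\uhr\beta\in T$ for every $u\in T$ and every ordinal $\beta$.
\item If $\beta<\delta$ are in $c$ and $\cf(\delta)=\nu$, then $F(\delta)\ne(c,T)\uhr\beta$, where
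\[(c,T)\uhr\beta=\big(c\cap(\beta+1),\ \{u\uhr\beta\mid u\in T\}\big).\]
\end{enumerate}
\end{definition}

\begin{definition}
A condition in $\qo(X)=\qo_F(X)$ is a triple $p=(c^p,T^p,b^p)$, where $(c^p,T^p)$ is a trunk, of height $\gamma^p$, and $b^p=\la b^p_x\mid x\in a^p\ra$ is a family of elements of $T^p$ indexed by a set $a^p\subseteq X$ of size $\le\nu$. We let $q\ge p$ if
\begin{enumerate}
\item $\gamma^p\in c^q$ and $(c^q,T^q)\uhr\gamma^p=(c^p,T^p)$;
\item $a^p\subseteq a^q$, and $b^q_x\uhr\gamma^p=b^p_x$ for $x\in a^p$;
\item if $x\in a^p$ and $\beta\in\dom(b^q_x)\setminus\gamma^p$, then $e_x[\beta]\subseteq a^q$ and
\[b^q_x(\beta)=\big(A_x\cap\beta,\ \la b^q_{e_x(\xi)}\uhr\beta\mid\xi<\beta\ra\big).\]
\end{enumerate}
\end{definition}

This relation is transitive. By clause 3, each new value of $b_x$ must report on the label of $x$ and on the functions $b_y$ for $y\in\rng(e_x)$. But $b_x$ may also remain undefined on a long interval, and this freedom is what makes Lemma \ref{sub} work. Note that any $\nu$ elements of $X$ can be added to $a^p$, by assigning them the empty function.

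Given an increasing sequence $\la p_i\mid i<\theta\ra$ of limit length $\theta\le\nu$, let $\gamma=\sup_i\gamma^{p_i}$ and define its \emph{limit} $(c,T,b)$ by
\[c=\bigcup_i c^{p_i}\cup\{\gamma\},\quad a=\bigcup_i a^{p_i},\quad b_x=\bigcup_i b_x^{p_i},\quad T=\bigcup_iT^{p_i}\cup\{b_x\mid x\in a\}.\]
The limit is a condition extending every $p_i$, unless clause 3 of Definition \ref{trunk} fails at $\delta=\gamma$. This can happen only if $\theta=\nu$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\qo(X)$ is $\nu$-closed and $\nu^{++}$-c.c., and has size at most $\nu^+\cdot|X|^\nu$.
\item Let $p\in\qo(X)$, $x\in a^p$ and $\gamma^p\le\beta<\nu^+$. There are $q,q'\ge p$ of height $\beta+1$, which differ only in that $\beta\in\dom(b^q_x)$ while $b^{q'}_x=b^p_x$. Moreover $b^q_y=b^p_y$ for all $y\in a^p\setminus\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Closure was just observed, and the bound on the size is clear. By the $\Delta$-system lemma, among any $\nu^{++}$ conditions there are two with the same trunk whose families agree on their common indices. The union of the two families gives a common extension.

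2. Add $e_x[\beta]$ to $a^p$, using empty functions. Let $u$ extend $b_x^p$ by the single value at $\beta$ which clause 3 prescribes. Give both $q$ and $q'$ the trunk $(c^p\cup\{\beta+1\},T^p\cup\{u\})$, and put $b^q_x=u$. Change nothing else.
\end{proof}

For a filter $h$ on $\qo(X)$, let $c^h$, $T^h$ and $b^h_x$ be the unions of the corresponding components of its members. A \emph{trunk of $h$} is the trunk of a member of $h$. A \emph{branch} of $T^h$ is a partial function $u$ on $\nu^+$, with unbounded domain, such that $u\uhr\beta\in T^h$ for all $\beta<\nu^+$.

\begin{lemma}\label{objects}
Let $h$ be $\qo(X)$-generic over an inner model $N$ of $V'$ which contains $X$ and $\qo(X)$.
\begin{enumerate}
\item $c^h$ is a club in $\nu^+$, and the $b^h_x$, $x\in X$, are pairwise distinct branches of $T^h$.
\item If $p\in h$, $x\in a^p$ and $\beta\in\dom(b^h_x)\setminus\gamma^p$, then
\[b^h_x(\beta)=\big(A_x\cap\beta,\ \la b^h_{e_x(\xi)}\uhr\beta\mid\xi<\beta\ra\big).\]
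\item If $h'$ is also generic over $N$ and yields the same $c$, $T$ and $\la b_x\mid x\in X\ra$, then $h'=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first clause follows from Lemma \ref{basic}(2) by density, and the second from the definition of the order. For the third, let $p\in h$ and $p'\in h'$. Take $\gamma\in c^h$ above both heights, and let $a$ consist of $a^p\cup a^{p'}$ together with the sets $e_x[\gamma]$ for $x\in a^p\cup a^{p'}$. Some $q\in h$ has $\gamma^q\ge\gamma$ and $a\subseteq a^q$. Restricting the trunk of $q$ to $\gamma$ and its family to $\la b^q_x\uhr\gamma\mid x\in a\ra$ gives a condition. It extends both $p$ and $p'$, by clause 2 applied to $h$ and to $h'$. So all members of $h$ are compatible with all members of $h'$, and $h=h'$ by genericity.
\end{proof}

\begin{lemma}\label{sub}
Let $g\subseteq\qo(X)$ be generic over $V'$, and let $Y\in V'$ be a subsystem of $X$. Then $g\cap\qo(Y)$ is $\qo(Y)$-generic over $V'$, and $b^g_x\notin V'[g\cap\qo(Y)]$ for every $x\in X\setminus Y$.
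\end{lemma}

\begin{proof}
Write $p\uhr Y=(c^p,T^p,b^p\uhr Y)$. Then $p\ge p\uhr Y$. If $r\ge p\uhr Y$ is in $\qo(Y)$, then
\[\big(c^r,\ T^r,\ b^r\cup b^p\uhr(a^p\setminus Y)\big)\]
extends both $r$ and $p$. Here we use that $T^p\subseteq T^r$, and that the functions indexed outside $Y$ receive no new values. So $\qo(Y)$ is a complete subposet of $\qo(X)$.

Suppose that $p$ forces $\dot b_x=\tau$, where $x\notin Y$ and $\tau$ is a $\qo(Y)$-name. We may assume that $x\in a^p$. Take $q,q'$ as in Lemma \ref{basic}(2). They decide the statement $\beta\in\dom(\dot b_x)$ in opposite ways, and $q\uhr Y=q'\uhr Y$. Let $r\ge q\uhr Y$ in $\qo(Y)$ decide whether $\beta\in\dom(\tau)$. Then $r$ is compatible with both $q$ and $q'$, a contradiction.
\end{proof}

\begin{lemma}\label{richuse}
Suppose that $F$ is rich and that $g\subseteq\qo(X)$ is generic over $V'$.
\begin{enumerate}
\item $V'[g]$ has no new $\nu$-sequences of ordinals.
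\item If $z\in H(\nu^+)$ is not a trunk of $g$, then $E_z$ is stationary in $V'[g]$.
\item Every branch of $T^g$ in $V'[g]$ is $b^g_x$ for some $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three parts use the same construction. Suppose that $p$ forces that $z$ is not a trunk of $\dot g$. This always holds for $z=\emptyset$. Let $\chi$ be large. Since $E_z$ is stationary and $\nu^{<\nu}=\nu$, there is $\N\prec H(\chi)$ of size $\nu$, closed under sequences of length $<\nu$, such that $\delta=\N\cap\nu^+\in E_z$. We may require that $\N$ contain $p$, $X$, $F$ and any given name. Build an increasing sequence $\la p_i\mid i<\nu\ra$ of conditions in $\N$, starting from $p$, which meets every dense open set in $\N$. Its heights converge to $\delta$. Let $q$ be its limit. For $\beta\in c^q\cap\delta$, some $p_i$ forces that $(c^q,T^q)\uhr\beta$ is a trunk of $\dot g$, so this trunk differs from $z=F(\delta)$. Thus $q$ is a condition.

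If $\N$ contains a name for a $\nu$-sequence of ordinals, then $q$ decides all its values. If $\N$ contains a name for a club in $\nu^+$, then $q$ forces $\delta$ into that club. This proves 1 and 2.

For 3, suppose that $p$ forces $\dot u$ to be a branch different from every $\dot b_x$. Use $z=\emptyset$ and put $\dot u$ into $\N$. Then $q$ decides $\dot u\uhr\delta$ to be some $u$ whose domain is unbounded in $\delta$. For each $x\in a^q$ we have $x\in\N$, so some $p_i$ forces $\dot u$ and $\dot b_x$ to differ below $\delta$. Hence $u\ne b^q_x$. By the definition of the limit, all the other members of $T^q$ have domain bounded in $\delta$. So $u\notin T^q$. But $q$ forces that $\dot u\uhr\delta\in T^q$, a contradiction.
\end{proof}

The next proposition says that $V'[g]$ contains no generics other than the obvious ones, even over a small inner model.

\begin{proposition}\label{rigid}
Suppose that $F$ is rich and that $g\subseteq\qo(X)$ is generic over $V'$. Let $Z$ be a rooted system, and let $h\in V'[g]$ be $\qo(Z)$-generic over an inner model of $V'$ which contains $Z$ and $\qo(Z)$. Then there is an isomorphism $\pi\in V'$ of $Z$ onto a subsystem $Y$ of $X$ which carries $h$ to $g\cap\qo(Y)$.
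\end{proposition}

\begin{proof}
Let $z$ be a trunk of $h$. By clause 3 of Definition \ref{trunk}, a final segment of the club $c^h$ is disjoint from $E_z$. So $z$ is a trunk of $g$, by Lemma \ref{richuse}(2). It follows that $c^h=c^g$ and $T^h=T^g$.

By Lemmas \ref{objects}(1) and \ref{richuse}(3), there is an injection $\pi:Z\to X$ with $b^h_y=b^g_{\pi(y)}$ for all $y\in Z$. Apply Lemma \ref{objects}(2) to both sides of this equation, at arbitrarily large points of the common domain. We get $A_y=A_{\pi(y)}$, and $b^h_{e_y(\xi)}=b^g_{e_{\pi(y)}(\xi)}$ for all $\xi<\nu^+$. The latter says that $\pi\circ e_y=e_{\pi(y)}$. So $\pi$ is an isomorphism onto a subsystem $Y$. Since $Z$ is rooted, $\pi=e_{\pi(0)}\uhr Z$, and hence $\pi\in V'$. The pullback of $g\cap\qo(Y)$ under $\pi$ is generic by Lemma \ref{sub}, and equals $h$ by Lemma \ref{objects}(3).
\end{proof}

\subsection{The Poset $\po$}

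We return to $V$. The iteration uses enumerations of the sets $H(\nu^+)$, which must be chosen so that all the ultrapowers agree about them at $\kappa$.

\begin{lemma}\label{w}
There are bijections $w_\nu:\nu^+\to H(\nu^+)$, for inaccessible $\nu\le\kappa$, such that $j_\alpha(\la w_\nu\mid\nu<\kappa\ra)(\kappa)=w_\kappa$ for every $\alpha<o(\kappa)$.
\end{lemma}

\begin{proof}
Start with arbitrary bijections $\vec v=\la v_\nu\mid\nu<\kappa\ra$. If $\nu\le\kappa$ carries exactly one normal measure $U$ of Mitchell rank $0$, let $w_\nu=j_U(\vec v\uhr\nu)(\nu)$. Otherwise let $w_\nu=v_\nu$. Thus $w_\kappa=j_0(\vec v)(\kappa)$. The model $M_0$ uses the second case at $\kappa$, and obtains $w_\kappa$. For $\alpha>0$, the model $M_\alpha$ uses the first case with $U=U_0$, and again obtains $w_\kappa$.
\end{proof}

For $\mu<\kappa$ let $\mu^*$ be the least inaccessible above $\mu$. We define an iteration $\la\po_\nu,\dot\qo_\mu\mid\mu<\kappa,\ \nu\le\kappa\ra$ and let $\po=\po_\kappa$. Only $0$ and the inaccessibles are nontrivial stages. A condition $p\in\po_\nu$ is a function whose domain $\supp(p)\subseteq\nu$ is a set of nontrivial stages, nonstationary in every inaccessible $\lambda\le\nu$. Each $p(\mu)$ is a $\po_\mu$-name for an element of $\dot\qo_\mu$. We use names of least possible rank, so that $\po_{\mu+1}\in V_{\mu^*}$. We write $p\setminus\mu$ for the part of $p$ at coordinates $\ge\mu$.

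\begin{definition}[recipe for $\qo_\nu$]
\begin{enumerate}
\item $\qo_0$ is Cohen forcing.
\item If $\nu$ is inaccessible but not Mahlo, $\qo_\nu$ consists of a trivial condition and the ordinals below $\nu$, which are pairwise incompatible. It selects an ordinal $\ell(\nu)<\nu$.
\item If $\nu$ is Mahlo, $\qo_\nu$ is the lottery sum of the posets $\qo_{F_\nu}(X)$, over all rooted $\nu$-systems $X\in V$ whose label $A_0$ either codes $o^V(\nu)$ or codes no ordinal. That is, $\qo_\nu$ selects one such $X$ and forces with $\qo_{F_\nu}(X)$. The function $F_\nu$ is defined below.
\end{enumerate}
\end{definition}

Labels which code no ordinal are allowed only to ensure that the lottery is never empty. Every $\qo_\nu$ with $\nu>0$ is $\nu$-closed.

For inaccessible $\nu$, a \emph{small name} is a set of at most $\nu$ pairs $(\check\beta,p)$ with $\beta<\nu$ and $p\in\po_\nu$. Small names belong to $H(\nu^+)$. Let $\dec$ be the usual absolute map from the subsets of $\nu$ onto $H(\nu^+)$, given by Mostowski collapse.

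\begin{definition}[$F_\nu$]
Let $\nu\le\kappa$ be Mahlo and $0<\delta<\nu^+$. Let $f_\delta$ be the $w_\nu$-first surjection from $\nu$ onto $\delta$. Let $C_\delta$ be the $w_\nu$-first club in $\nu$ which is contained, modulo a bounded set, in every club of $\nu$ belonging to $w_\nu[\delta]$. For $\mu<\nu$ let $n_\delta(\mu)$ be the least non-Mahlo inaccessible in $C_\delta$ above $\mu$. Let $G\uhr\nu\subseteq\po_\nu$ be generic, and suppose that there is $\xi<\nu$ such that
\begin{itemize}
\item $\ell(n_\delta(\mu))=\xi$ for a club of $\mu<\nu$, and
\item $\tau=w_\nu(f_\delta(\xi))$ is a small name.
\end{itemize}
Then we set $F_\nu(\delta)=\dec(\tau_{G\uhr\nu})$. In all other cases $F_\nu(\delta)=\emptyset$.
\end{definition}

The ordinal $n_\delta(\mu)$ exists because the least inaccessible limit point of $C_\delta$ above $\mu$ is not Mahlo. The recipe at $\nu$ presupposes that $\po_\nu$ preserves $\nu^+$, the inaccessibility of $\nu$, and $2^\nu=\nu^+$. Corollary \ref{names} proves this from the properties of the earlier stages.

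\subsection{Fusion}

The next two lemmas are standard for nonstationary support \cite{FM}. We give the proofs because Lemma \ref{rich} modifies the second. Write $q\ge_\mu p$ if $q\ge p$ and $q\uhr(\mu+1)=p\uhr(\mu+1)$. A condition $q$ \emph{reduces} a dense open set $D$ \emph{at} $\mu$ if
\[\{r\in\po_{\mu+1}\mid r\cup(q\setminus(\mu+1))\in D\}\]
is dense above $q\uhr(\mu+1)$. This property passes to extensions of $q$.

\begin{lemma}\label{reduce}
Let $\mu<\nu\le\kappa$.
\begin{enumerate}
\item A $\ge_\mu$-increasing sequence in $\po_\nu$ of length $<\mu^*$ has a $\ge_\mu$-upper bound whose support is the union of the supports. The quotient of $\po_\nu$ by a $\po_{\mu+1}$-generic is $\mu^*$-closed.
\item Given $p\in\po_\nu$ and fewer than $\mu^*$ dense open sets, some $q\ge_\mu p$ reduces all of them at $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The iterands above $\mu$ are $\mu^*$-closed, so we can take names for upper bounds coordinatewise. A union of fewer than $\mu^*$ supports is nonstationary in every inaccessible above $\mu$. For the quotient, use the union of all possible supports of the terms of the sequence. There are fewer than $\mu^*$ of these, as $|\po_{\mu+1}|<\mu^*$.

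2. By part 1, we can treat the pairs $(D,r)$, with $r\ge p\uhr(\mu+1)$ in $\po_{\mu+1}$, one at a time. Given the current $q\ge_\mu p$, pick $q'\in D$ above $r\cup(q\setminus(\mu+1))$. At coordinates above $\mu$, replace $q$ by names which agree with $q'$ if $q'\uhr(\mu+1)$ is in the generic, and with $q$ otherwise.
\end{proof}

\begin{lemma}\label{fusion}
Let $\nu\le\kappa$ be inaccessible, $p\in\po_\nu$, and let $D_\beta$, $\beta<\nu$, be dense open. There are $q\ge p$ and a club $B\subseteq\nu$ such that $q$ reduces $D_\beta$ at $\mu$ whenever $\beta\le\mu\in B$.
\end{lemma}

\begin{proof}
We build conditions $p_i^-\le p_i$, clubs $B_i$, and an increasing continuous sequence $\la\nu_i\mid i<\nu\ra$. Start with $p_0^-=p$ and $\nu_0\notin\supp(p)$.

Given $p_i^-$ and $\nu_i\notin\supp(p_i^-)$, choose $p_i\ge_{\nu_i}p_i^-$ which reduces all $D_\beta$, $\beta\le\nu_i$, at $\nu_i$. Let $B_i$ be a club disjoint from $\supp(p_i)$. Pick $\nu_{i+1}>\nu_i$ in $\bigcap_{k\le i}B_k$, and let $p^-_{i+1}=p_i$.

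At a limit $i\le\nu$, let $\nu_i=\sup_{k<i}\nu_k$. This ordinal lies in none of the earlier supports. Let $p_i^-$ have support $\bigcup_{k<i}\supp(p_k)$, agree with $p_k$ on $\nu_k+1$ for each $k<i$, and name upper bounds at the coordinates above $\nu_i$. The support is nonstationary in inaccessibles below $\nu_i$, because it has stabilized there. It is nonstationary in inaccessibles above $\nu_i$, because it is a union of fewer than $\nu_i^*$ supports. Finally, it misses $\{\nu_k\mid k<i\}$, which is a club in $\nu_i$. So $p_i^-$ is a condition. Take $q=p_\nu^-$ and $B=\{\nu_i\mid i<\nu\}$.
\end{proof}

\begin{corollary}\label{names}
Let $\nu\le\kappa$ be inaccessible. In $V[G\uhr\nu]$, every set of at most $\nu$ ordinals is covered by a set in $V$ of size $\nu$, and every subset of $\nu$ has a small name. Moreover $\nu$ remains inaccessible, $\nu^+$ is preserved, and $2^\nu=\nu^+$.
\end{corollary}

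\begin{proof}
Given a name for a function on $\nu$ with ordinal values, apply Lemma \ref{fusion} to the sets of conditions which decide its values. Above the resulting $q$, each value is decided by one of fewer than $\nu$ conditions $r\cup(q\setminus(\mu+1))$. This gives the covering and the small names, of which there are only $\nu^+$. Inaccessibility follows from Lemma \ref{reduce}(1).
\end{proof}

\begin{lemma}\label{rich}
For every Mahlo $\nu\le\kappa$, the function $F_\nu$ is rich in $V[G\uhr\nu]$.
\end{lemma}

\begin{proof}
Fix $p\in\po_\nu$, a small name $\tau$, and a name $\dot E$ for a club in $\nu^+$. By Corollary \ref{names} it is enough to find $q\ge p$ and $\delta$ of cofinality $\nu$ such that $q$ forces $\delta\in\dot E$ and $F_\nu(\delta)=\dec(\tau)$.

Take $\N\prec H(\chi)$ of size $\nu$, closed under sequences of length $<\nu$, which contains $p,\tau,\dot E,w_\nu,\po_\nu$ and includes $\nu$. Then $\delta=\N\cap\nu^+$ has cofinality $\nu$, and $\N\cap H(\nu^+)=w_\nu[\delta]$. So $\tau=w_\nu(f_\delta(\xi))$ for some $\xi<\nu$, and every club of $\nu$ in $\N$ contains a final segment of $C_\delta$. Let $\la D_\beta\mid\beta<\nu\ra$ list the dense open subsets of $\po_\nu$ in $\N$.

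We repeat the construction of Lemma \ref{fusion}, choosing $p_i^-$, $p_i$ and $B_i$ in $\N$ for all $i<\nu$. The closure of $\N$ makes this possible. We also maintain that
\begin{equation}\label{inv}
\xi<\nu_i\in C_\delta\qquad\text{and}\qquad\supp(p_i^-)\cap(C_\delta\setminus\nu_i)=\emptyset.
\end{equation}
This holds for $i=0$ if $\nu_0\in C_\delta$ is large enough. At step $i$, (\ref{inv}) implies that $n_\delta(\nu_i)\notin\supp(p_i^-)$. Before choosing $p_i$, we extend $p^-_i$ at this one coordinate so that it forces $\ell(n_\delta(\nu_i))=\xi$. This is a $\ge_{\nu_i}$-extension, and it lies in $\N$. After choosing $p_i$ and $B_i$, we take $\nu_{i+1}\in C_\delta$ so large that $C_\delta\setminus\nu_{i+1}\subseteq B_k$ for all $k\le i$. This preserves (\ref{inv}) at successor steps. It is preserved at limits because there we take the union of the supports.

The final condition $q$ forces that $\ell(n_\delta(\mu))=\xi$ for all $\mu$ in the club $\{\nu_i\mid i<\nu\}$. So it forces $F_\nu(\delta)=\dec(\tau)$. Each $D_\beta$ is reduced at some $\nu_i$ by $p_i\in\N$, and $\po_{\nu_i+1}\subseteq\N$. Hence $q$ forces that the generic meets $D_\beta\cap\N$. For every $\eta<\delta$, the set of conditions deciding the least element of $\dot E$ above $\eta$ is one of the $D_\beta$. So $q$ forces that $\dot E$ is unbounded in $\delta$, and thus that $\delta\in\dot E$.
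\end{proof}

\begin{lemma}\label{cof}
$\po$ preserves cofinalities and GCH.
\end{lemma}

\begin{proof}
Let $G\subseteq\po$ be generic and let $\mu$ be regular in $V$. We show that every $\mu$-sequence $f\in V[G]$ of ordinals has its range covered by a set in $V$ of size $\mu$, and that $V[G]$ has at most $(\mu^+)^V$ subsets of $\mu$. For $\mu>\kappa$ this holds because $|\po|\le\kappa^+$.

If $\mu\le\kappa$ is inaccessible, then $f\in V[G\uhr\mu]$ by Lemmas \ref{reduce}(1), \ref{richuse}(1) and \ref{rich}, and Corollary \ref{names} applies.

Otherwise let $\lambda<\mu$ be the supremum of the inaccessibles below $\mu$, or $0$ if there are none. Then $f\in V[G\uhr(\lambda+1)]$. The poset $\po_\lambda$ has size at most $\mu$, and so does $\qo_\lambda$ once its lottery, if any, is decided. Both claims follow.

So cofinalities are preserved and GCH holds at regular cardinals. A singular $\mu$ is then a strong limit in $V[G]$, and covering gives $2^\mu=\mu^{\cf(\mu)}=\mu^+$.
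\end{proof}

\section{The Measures $W_s$}\label{sec:meas}

Fix a captured presentation of an order $S$. Let $G\subseteq\po$ be generic over $V$, and let $V^0=V[G]$ and $F=F_\kappa$. Let $g\subseteq\qo_F(S)$ be generic over $V^0$, and let $V^1=V^0[g]$ and $b_s=b^g_s$. By Lemmas \ref{basic}, \ref{richuse}, \ref{rich} and \ref{cof}, we have the following.

\begin{corollary}\label{model}
$V^1$ has the same cofinalities as $V$ and the same $\kappa$-sequences of ordinals as $V^0$. It satisfies $2^\kappa=\kappa^+$, and it satisfies GCH if $|S|\le\kappa^{++}$.
\end{corollary}

We first describe stage $\kappa$ of an image of $\po$. The lemma applies in particular to $i=j_\alpha$.

\begin{lemma}\label{stage}
Let $i:V\to N\subseteq V$ be elementary, with $N$ transitive, critical point $\kappa$, and derived normal measure $U_\alpha$. Let $k:M_\alpha\to N$ be the factor map, $k(j_\alpha(f)(\kappa))=i(f)(\kappa)$.
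\begin{enumerate}
\item $k$ fixes every element of $H(\kappa^+)$, and every subset of $H(\kappa^+)$ which belongs to $M_\alpha$.
\item $i(\po)_\kappa=\po$, and $N[G]$ has the same $H(\kappa^+)$ as $V^0$.
\item In $N[G]$, stage $\kappa$ of $i(\po)$ is the lottery sum of the posets $\qo_F(X)$ of $V^0$, over the rooted $X\in N$ whose label $A_0$ codes $o^N(\kappa)$ or codes no ordinal.
\end{enumerate}
\end{lemma}

\begin{proof}
The models $V$, $M_\alpha$ and $N$ have the same subsets of $\kappa$, and $k$ fixes all ordinals $\le\kappa$. So $k$ fixes each subset of $\kappa$, hence each element of $H(\kappa^+)$, and it fixes $H(\kappa^+)$ itself. This gives 1.

The iterations $\po$ and $i(\po)$ agree below $\kappa$, and their limit at $\kappa$ is computed from $H(\kappa^+)$. All small names are in $N$, so 2 follows from Corollary \ref{names}.

By Lemma \ref{w}, $i(\la w_\nu\mid\nu<\kappa\ra)(\kappa)=k(w_\kappa)=w_\kappa$. So $N[G]$ defines the same function $F$ as $V^0$. For rooted $X$, the poset $\qo_F(X)$ depends only on $X$, $F$ and $H(\kappa^+)$. This gives 3.
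\end{proof}

Let $s\in S$ and $\alpha=\rho(s)$. Let $h_s\subseteq\qo(X_s)$ be the pullback of $g\cap\qo(S_s)$ under $\pi_s$. It is generic over $V^0$ by Lemma \ref{sub}. The system $X_s$ belongs to $M_\alpha$, and its label $A_0=A_s$ codes $\alpha=o^{M_\alpha}(\kappa)$. So $G$, the choice of $X_s$ in the lottery, and $h_s$ together form an $M_\alpha$-generic filter for $j_\alpha(\po)_{\kappa+1}$. We denote it by $G*h_s$. Note that $j_\alpha(p)\uhr(\kappa+1)=p$ for $p\in\po$, since $\supp(p)$ is nonstationary.

\begin{definition}
$G_s$ is the set of conditions in $j_\alpha(\po)$ which are weaker than some
\[r\cup\big(j_\alpha(p)\setminus(\kappa+1)\big),\qquad\text{where } p\in G,\ r\in G*h_s,\ r\ge p.\]
\end{definition}

\begin{lemma}
$G_s$ is $j_\alpha(\po)$-generic over $M_\alpha$, and $j_\alpha[G]\subseteq G_s$.
\end{lemma}

\begin{proof}
Clearly $G_s$ is a filter containing $j_\alpha[G]$. Let $D\in M_\alpha$ be dense open, say $D=j_\alpha(\la D_\mu\mid\mu<\kappa\ra)(\kappa)$ with every $D_\mu$ dense open in $\po$. By Lemma \ref{fusion}, some $p\in G$ reduces $D_\mu$ at $\mu$ for a club of $\mu$. So $j_\alpha(p)$ reduces $D$ at $\kappa$. Hence there is $r\ge p$ in $G*h_s$ with $r\cup(j_\alpha(p)\setminus(\kappa+1))\in D$.
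\end{proof}

Therefore $j_\alpha$ lifts to $j_s:V^0\to M_\alpha[G_s]$, and the lift is definable in $V^0[h_s]$. Let
\begin{equation}\label{Ws}
W_s=\{Y\subseteq\kappa\mid\kappa\in j_s(Y)\}=\{\tau_G\mid\tau\text{ is a small name and }\kappa\in j_\alpha(\tau)_{G_s}\}.
\end{equation}
Since $V^1$ has no new $\kappa$-sequences over $V^0$, $W_s$ is a normal measure in $V^1$. Every element of $M_\alpha[G_s]$ has the form $j_s(f)(\kappa)$ with $f\in V^0$. Also, $V^0$ and $V^1$ have the same functions from $\kappa$ to their common $V_\kappa$. We conclude:

\begin{corollary}\label{agree}
$\Ult(V^1,W_s)$ and $M_{\rho(s)}[G_s]$ have the same sets of rank below $j_{\rho(s)}(\kappa)$, and these sets are represented by the same functions.
\end{corollary}

\section{The Structure of $\mo(\kappa)$ in $V^1$}

\begin{proposition}\label{order}
The map $s\mapsto W_s$ is injective, and in $V^1$, $W_t\mo W_s$ if and only if $t<_Ss$.
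\end{proposition}

\begin{proof}
For Mahlo $\nu<\kappa$, let $\phi(\nu)$ be the branch with index $0$ which $G$ adds at stage $\nu$. Then $\phi\in V^0$, and $j_t(\phi)(\kappa)=b_0^{h_t}=b_t$. So $\phi$ represents $b_t$ in the ultrapower by $W_t$, for every $t\in S$. The branches $b_t$ are distinct, hence so are the measures $W_t$. Let $\alpha=\rho(s)$.

Suppose that $t<_Ss$, and let $\beta=\rho(t)<\alpha$. The model $M_\alpha$ contains $X_t$ and $\pi_s^{-1}\circ\pi_t$, so $h_t\in M_\alpha[G][h_s]$. It also contains $j_\beta\uhr H(\kappa^+)$ and $j_\beta(\po)$, because $j_\beta\uhr M_\alpha$ is definable in $M_\alpha$. Thus $G_t\in M_\alpha[G][h_s]$. By (\ref{Ws}), $W_t\in M_\alpha[G][h_s]\subseteq M_\alpha[G_s]$. Now Corollary \ref{agree} gives $W_t\mo W_s$.

Suppose conversely that $W_t\mo W_s$. By Corollary \ref{agree},
\[W_t\in M_\alpha[G_s]\subseteq V^0[h_s]=V^0[g\cap\qo(S_s)].\]
The last model can form the ultrapower of its $V_\kappa$ by $W_t$ and evaluate $\phi$. So it contains $b_t$, and $t\in S_s$ by Lemma \ref{sub}. Finally $t\ne s$, as $\mo$ is irreflexive.
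\end{proof}

\section{The Normal Measures on $\kappa$ in $V^1$}\label{sec:all}

We use the following case of the gap forcing theorem.

\begin{fact}[Hamkins \cite{Ham}]\label{gap}
Let $V[H]$ be an extension by Cohen forcing followed by an $\omega_2$-closed poset, and let $W$ be a normal measure in $V[H]$. Then $M_W=N[j_W(H)]$, where $j_W\uhr V:V\to N$ is elementary, $N\subseteq V$, and $W\cap V\in V$.
\end{fact}

By Lemmas \ref{reduce}(1) and \ref{basic}(1), $V^1$ is an extension of this form.

\begin{proposition}\label{all}
Every normal measure on $\kappa$ in $V^1$ is $W_s$ for some $s\in S$.
\end{proposition}

\begin{proof}
Let $W\in V^1$ be a normal measure on $\kappa$, and let $i=j_W\uhr V:V\to N$. By Fact \ref{gap}, $N\subseteq V$ and $W\cap V=U_\alpha$ for some $\alpha$. So Lemma \ref{stage} applies. Let $k:M_\alpha\to N$ be the factor map. The filter $G_W=j_W(G)$ is $i(\po)$-generic over $N$ and contains $i[G]$, so $G_W\uhr\kappa=G$. At stage $\kappa$ it selects a rooted system $Z\in N$ and a filter $h\subseteq\qo(Z)$ which is generic over $N[G]$.

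\medskip
\noindent\textbf{Claim 1.} There is $s\in S$ with $Z=X_s$ and $h=h_s$.

Since $h\in V^1$, Proposition \ref{rigid} gives an isomorphism $\pi$ of $Z$ onto a subsystem $Y$ of $S$ which carries $h$ to $g\cap\qo(Y)$. Let $s=\pi(0)$. Then $Y=\rng(\pi\circ e_0)=\rng(e_s)=S_s$. By the uniqueness of the pair $(X_s,\pi_s)$, we get $Z=X_s$ and $\pi=\pi_s$. Hence $h=h_s$.

\medskip
\noindent\textbf{Claim 2.} $\alpha=\rho(s)$.

The label of $0$ in $Z$ codes the ordinal $\rho(s)$. Since $Z$ takes part in the lottery, $\rho(s)=o^N(\kappa)=k(\alpha)$. Thus $k(\alpha)$ has a code in $N$. By elementarity, $\alpha$ has a code $A\subseteq\kappa^+$ in $M_\alpha$. Then $k(A)$ codes $k(\alpha)$, and $k(A)=A$. So $\alpha=k(\alpha)=\rho(s)$.

\medskip
\noindent\textbf{Claim 3.} $k[G_s]\subseteq G_W$.

By Claim 2 we have $X_s\in M_\alpha$, so $k(X_s)=X_s$. As $k$ fixes $\po$ and its elements, it lifts to $k:M_\alpha[G]\to N[G]$. The lift fixes every subset of $\kappa$, and therefore every condition in $\qo(X_s)$. By Claim 1, $k(r)\in G_W\uhr(\kappa+1)$ for all $r\in G*h_s$. For $p\in G$ we also have $k(j_\alpha(p))=i(p)\in G_W$. The condition
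\[k\big(r\cup(j_\alpha(p)\setminus(\kappa+1))\big)=k(r)\cup\big(i(p)\setminus(\kappa+1)\big)\]
is weaker than any common extension of $k(r)$ and $i(p)$. So it lies in $G_W$.

\medskip
Now let $\tau_G\in W_s$. Some $q\in G_s$ forces $\kappa\in j_\alpha(\tau)$. Then $k(q)\in G_W$ forces $\kappa\in i(\tau)$, which means that $\tau_G\in W$. So $W_s\subseteq W$, and the two ultrafilters are equal.
\end{proof}

\section{The Main Theorem and its Optimality}\label{sec:final}

Corollary \ref{model} and Propositions \ref{order} and \ref{all} prove the following.

\begin{theorem}\label{general}
Assume GCH and that $\mo(\kappa)$ is linear. Every order $S$ with a captured presentation is realized in a cofinality preserving extension in which $2^\kappa=\kappa^+$. If $|S|\le\kappa^{++}$, the extension satisfies GCH.
\end{theorem}

Together with Proposition \ref{pres}, this proves Theorem \ref{main}. For Theorem \ref{sharp} we need some known results on Mitchell models.

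\begin{fact}\label{K}
Let $V$ be a Mitchell model.
\begin{enumerate}
\item GCH holds and $\mo(\kappa)$ is linear \cite{Mit74,Mit83}.
\item If $o(\kappa)=\kappa^{++}$, then every subset of $\kappa^+$ belongs to some $M_\alpha$ \cite[Section 2]{HH}.
\item Every elementary embedding $i:V\to N$ into a transitive class, definable in a generic extension of $V$, arises from a normal iteration of $V$ by the measures of $\U$ and their images \cite{Zem,Sch}.
\end{enumerate}
\end{fact}

If the embedding in clause 3 has critical point $\kappa$, its first step is the ultrapower by some $U_\alpha$, and the later critical points are measurable cardinals above $\kappa$. So $U_\alpha$ is the measure derived from $i$, and $N$ has the same $V_{\kappa+2}$ as $M_\alpha$. Applying clause 3 to ultrapowers of $V$, we also obtain a first order property of $V$:
\begin{quote}
$(\dagger)$ If, in a generic extension, $D$ is a normal $V$-ultrafilter on a cardinal, and any countably many members of $D$ have nonempty intersection, then $D\in V$.
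\end{quote}

\begin{lemma}\label{lower}
Let $V$ be a Mitchell model, and let $W,W'$ be normal measures on $\kappa$ in a generic extension. Then $W\cap V=U_\alpha$ and $W'\cap V=U_\beta$ for some $\alpha,\beta$. If $U_\beta\in M_W$, and in particular if $W'\mo W$, then $\beta<\alpha$.
\end{lemma}

\begin{proof}
The first assertion was just noted. Let $j_W\uhr V:V\to N$. By elementarity, $M_W$ is a generic extension of $N$, and $N$ satisfies $(\dagger)$. The models $N$ and $V$ have the same subsets of $\kappa$, so $W'\mo W$ implies that $U_\beta=W'\cap N\in M_W$. Suppose that $U_\beta\in M_W$. It is a normal $N$-ultrafilter, and any countably many of its members have nonempty intersection, because $U_\beta\subseteq W'$. By $(\dagger)$, $U_\beta\in N$. Hence $U_\beta\in M_\alpha$, that is, $\beta<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
1. By Lemma \ref{lower}, an order which is realized in a generic extension admits a strictly increasing map into $o^V(\kappa)$. The converse is Theorem \ref{main}(a).

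2. The conditions are necessary by the restrictions noted in the introduction, and because under GCH there are at most $\kappa^{++}$ measures on $\kappa$. They are sufficient by Theorem \ref{main}(b) and Fact \ref{K}(2).

3. Since $o(\kappa)<\kappa^{++}$, the sequence $\la U_\alpha\mid\alpha<o(\kappa)\ra$ is in $H(\kappa^{++})$. So there is $A\subseteq\kappa^+$ such that every transitive model of ZFC containing $A$ contains each $U_\alpha$. Let $S_A$ consist of distinct elements
\[x_\xi\ \ (\xi<\kappa^+),\qquad y_\eta\ \ (\eta<\kappa^+),\qquad y'_\eta\ \ (\eta\in A),\qquad z.\]
Put $x_\xi$ below $y_\eta$ and $y'_\eta$ exactly when $\xi\le\eta$, and put every other element below $z$. There are no further relations. This order has size $\kappa^+$ and rank $3$. The sets of predecessors of its elements are well-ordered by inclusion, so it is tame by \cite[Section 2]{BN1}.

The set $A$ can be read off from any isomorphic copy of $S_A\setminus\{z\}$ by an absolute procedure. List the nonempty sets of predecessors in increasing order. Then $\eta\in A$ if and only if the $\eta$-th set is the set of predecessors of two different elements.

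Suppose that $S_A$ is realized in a generic extension, and let $W$ correspond to $z$. The Mitchell order on $\kappa$ as computed in $M_W$ is the restriction of $\mo$ to the predecessors of $W$. So $M_W$ contains a copy of $S_A\setminus\{z\}$, and hence contains $A$. Therefore $W\cap V\in M_W$. This contradicts Lemma \ref{lower} with $W'=W$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The order $S_A$ has tame rank $\kappa^++2$. So the hypothesis $|S|\le\kappa$ in the main theorem of \cite{BN1} cannot simply be weakened to $|S|\le\kappa^+$. By Theorem \ref{main}(c), rank $3$ is the least rank at which the obstruction occurs.
\item Apply Theorem \ref{main}(a) to an antichain over $L[U]$. It follows that, from one measurable cardinal, the number of normal measures on $\kappa$ can be any prescribed nonzero cardinal, while $2^\kappa=\kappa^+$.
\item Three problems are not settled here. We do not treat $2^\kappa>\kappa^+$, where a measure may have more than $\kappa^+$ predecessors. We do not know whether the linearity of $\mo(\kappa)$ can be dropped from Theorem \ref{main}. Finally, when $o(\kappa)<\kappa^{++}$ and some element of $S$ has $\kappa^+$ predecessors, Theorem \ref{general} gives a sufficient condition for realizing the individual order $S$, but we have no exact criterion.
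\end{enumerate}
\end{remarks}

\end{document}
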